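\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thme}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\ind}{\operatorname{Ind}}

\begin{document}
\title[Simple Modules of Affine Hecke-Clifford Algebras]{Intertwiners and the
Simple Modules of Degenerate Affine Hecke-Clifford Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hill, Kujawa and Sussan which classifies
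the finite dimensional simple integral modules of the degenerate affine
Hecke-Clifford algebra by multisegments. The proof rests on one inequality,
obtained by bounding the poles of a product of intertwiners. It uses no
categorification theorem, quantum group or Lie superalgebra, and it does not
assume Kato's irreducibility theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
\subsection{} All algebras and modules below are defined over $\C$. The spin
representations of the symmetric group $S_d$ are governed by the Sergeev algebra,
a semidirect product of a Clifford algebra with $\C S_d$. By adjoining commuting
generators $x_1,\ldots,x_d$, Nazarov \cite{n} obtained the \emph{degenerate affine
Hecke-Clifford algebra}, which we denote by $\HH(d)$. A finite dimensional
$\HH(d)$-supermodule is \emph{integral} if every eigenvalue of every $x_k^2$ has
the form $q(a)=a(a+1)$ with $a\in\Z$.

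For the degenerate affine Hecke algebra, the simple integral modules are described
by Zelevinsky's multisegments \cite{z}. For $\HH(d)$ they were first classified by
Brundan and Kleshchev, in terms of a crystal of type $B_\infty$ \cite{bk,kl}.
Hill, Kujawa and Sussan \cite{hks} then found the counterpart of Zelevinsky's
description. They attach to a segment $[a,b]$ a simple module $\Phi_{[a,b]}$ on
which $x_1^2,x_2^2,\ldots$ act by $q(a),q(a+1),\ldots,q(b)$, and they form the
\emph{standard modules}
\[
\M(\ld,\mu)=\ind\ \Phi_{[\mu_1,\ld_1-1]}\circledast\cdots\circledast
\Phi_{[\mu_n,\ld_n-1]}.
\]
As in \cite[\S8.2]{hks}, let $\B_d$ be the set of pairs
$(\ld,\mu)\in\Z^n\times\Z^n$, with $n$ arbitrary, such that
\[
\ld_1\geq\cdots\geq\ld_n,\qquad |\mu_k|<\ld_k,\qquad
\mu_k\geq\mu_{k+1}\text{ if }\ld_k=\ld_{k+1},\qquad \sum_k(\ld_k-\mu_k)=d.
\]
Our purpose is to give an elementary proof of their classification
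\cite[Theorem 8.5.5]{hks}, including the existence of the modules in it.

\begin{thme}
For every $(\ld,\mu)\in\B_d$ the module $\M(\ld,\mu)$ has a unique simple quotient
$\LL(\ld,\mu)$. Every simple integral $\HH(d)$-module is isomorphic to
$\LL(\ld,\mu)$ for exactly one $(\ld,\mu)\in\B_d$.
\end{thme}

The proof in \cite{hks} has four main inputs: an analysis of weight spaces
modeled on Suzuki's \cite{su}, a functor defined on category $\mathcal{O}$ for
$\mathfrak{q}(n)$, Leclerc's theory of Lyndon words and dual canonical bases
\cite{lec}, and the categorification theorem of \cite{bk}. A more economical
method was later developed for quiver Hecke algebras by Kleshchev and Ram
\cite{kr}; see also \cite{hmm,mc,tw}. Christodoulopoulou and Lee \cite{cl}
adapted it to the quiver Hecke superalgebras of $\mathfrak{osp}(1|2n)$, which are
tied to $\HH(d)$ by the work of Kang, Kashiwara and Tsuchioka \cite{kkt}. In all
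of these arguments, completeness of the list comes from a categorification
theorem, which supplies the number of simple modules in advance.

We do not count simple modules. Regard the weights of a module $M$ as words in the
letters $0,1,2,\ldots$. Let $\ep_i^*(M)$ and $\ep_i(M)$ be the largest numbers of
letters $i$ with which a weight of $M$ begins and ends, respectively. We show
directly from the defining relations that every weight $w$ of $M$ satisfies
\[
\ep_i^*(M)+\ep_i(M)\geq h_i(w),\tag{$*$}
\]
where $h_i(w)$ is the order of a pole of an explicit rational function. This
inequality, with the statement on minimal polynomials behind it, gives Kato's
lower bound for weight multiplicities and the simplicity of the powers of a
segment module. It also forces the lexicographically lowest weight of any module
to spell an element of $\B_d$. The theorem then follows by Frobenius reciprocity.
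The only results quoted in the proof are the basis theorem for $\HH(d)$ and the
standard facts in Section~\ref{S:Super} and \S\ref{SS:weights}.

Several of the ideas are borrowed. The inequality $(*)$ is the Hecke-Clifford form
of the nonnegativity of the \emph{jump}, which goes back to Grojnowski \cite{gr}
and was studied by Lauda and Vazirani \cite[\S6]{lv}. We prove it by moving a
generic letter across a module and back, a device familiar from the work of Kang
and Kashiwara \cite{kk} and from the theory of $R$-matrices \cite{kkk,kp}. A
similar comparison of two minimal polynomials with a rational function appears in
\cite[Lemma 4.4]{bsw}. Labeling simple modules by lexicographically extreme
weights comes from \cite{lec,hks,kr}, and the passage from simple powers to unique
simple quotients is that of \cite{kr}. Weights with long constant runs are used as
in \cite{su}, \cite[\S4.4]{hks} and \cite{kl2}. The segment modules are those of
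\cite{hks} in other coordinates. What we believe to be new is that $(*)$ suffices
for the whole classification. We do not treat the other results of \cite{hks},
such as those on standard modules with $(\ld,\mu)\notin\B_d$.

Section~\ref{S:Super} fixes our conventions on superalgebras. In
Section~\ref{S:Algebra} we introduce $\HH(d)$ and prove $(*)$.
Section~\ref{S:Standard} treats segment modules, standard modules and their simple
quotients, and Section~\ref{S:Class} completes the classification.

\section{Superalgebras and Their Modules}\label{S:Super}

Modules are finite dimensional and $\Z_2$-graded, submodules are graded, and
isomorphisms may be odd. A simple module has type \texttt{Q} if it has an odd
automorphism, and type \texttt{M} otherwise.

We need one general fact \cite[Lemma 12.2.13]{kl}. If $M$ and $N$ are simple
modules over superalgebras $A$ and $B$, then their outer tensor product
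$M\boxtimes N$ is a direct sum of copies of a simple $A\otimes B$-module
$M\circledast N$. There are two copies if $M$ and $N$ both have type \texttt{Q},
and one otherwise. The module $M\circledast N$ has type \texttt{Q} when exactly
one of $M,N$ does, and type \texttt{M} otherwise. Every simple $A\otimes B$-module
arises in this way. In particular, if at least $t$ of the simple modules
$M_1,\ldots,M_n$ have type \texttt{Q}, then
\[
\dim M_1\circledast\cdots\circledast M_n\leq
2^{-\lfloor t/2\rfloor}\prod_k\dim M_k.
\]

\section{The Degenerate Affine Hecke-Clifford Algebra}\label{S:Algebra}

\subsection{The Algebra}\label{SS:algebra}
The superalgebra $\HH(d)$ is generated by the group $S_d$, with Coxeter generators
$s_1,\ldots,s_{d-1}$, by commuting elements $x_1,\ldots,x_d$, and by pairwise
anticommuting elements $c_1,\ldots,c_d$ with $c_k^2=-1$. Only the $c_k$ are odd.
The remaining relations are
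\begin{gather}
s_kc_j=c_{s_k(j)}s_k,\qquad x_kc_j=(-1)^{\delta_{jk}}c_jx_k,\qquad
s_kx_j=x_js_k\quad(j\neq k,k+1),\label{E:easy}\\
x_{k+1}s_k-s_kx_k=1-c_kc_{k+1}.\label{E:sx}
\end{gather}
Conjugating \eqref{E:sx} by $s_k$ gives
\begin{equation}\label{E:sx2}
s_kx_{k+1}-x_ks_k=1+c_kc_{k+1}.
\end{equation}
Replacing $c_k$ by $\sqrt{-1}\,c_k$ yields the presentation used in \cite{kl}. By
\cite[Theorem 14.2.2]{kl}, the products of a permutation, a monomial in the $x_k$
and an ordered squarefree monomial in the $c_k$ form a basis.

A composition $\nu$ of $d$ determines a Young subgroup $S_\nu$ and a subalgebra
$\HH(\nu)=\HH(\nu_1)\otimes\HH(\nu_2)\otimes\cdots$. Let $D_\nu$ be the set of
shortest representatives for $S_d/S_\nu$; we call its elements \emph{shuffles}. If
$\nu$ refines $\eta$ and $X$ is an $\HH(\nu)$-module, then
\[
\ind_\nu^\eta X:=\HH(\eta)\otimes_{\HH(\nu)}X
=\bigoplus_{\rho\in D_\nu\cap S_\eta}\rho\otimes X.
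\]
We abbreviate $\ind(M\boxtimes N)$ to $M\circ N$.

\subsection{Weights and Integral Modules}\label{SS:weights}
From now on all modules are integral. A \emph{letter} is a nonnegative integer.
For $a\in\Z$ put $\bar a=\max(a,-a-1)$; this is the unique letter with
$q(\bar a)=q(a)$. For a letter $i$ put $\kp_i=\sqrt{q(i)}$.

Given a word $w=w_1\cdots w_d$, let $M_w$ be the simultaneous generalized
eigenspace of the $x_k^2$ in $M$ for the eigenvalues $q(w_k)$. If $M_w\neq0$, then
$w$ is a \emph{weight} of $M$. For words $u,u'$ of total length $d-m$, the space
\[
M[u,u']=\bigoplus_v M_{uvu'}
\]
is a module for the copy of $\HH(m)$ on the middle $m$ positions, since that copy
commutes with the remaining $x_k^2$. Its weights are the words $v$ for which
$uvu'$ is a weight of $M$. We use three standard facts.

\begin{enumerate}
\item[(W1)] Symmetric polynomials in $x_1^2,\ldots,x_d^2$ are central in $\HH(d)$
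\cite[Theorem 14.3.1]{kl}. So the sum of the $M_v$, over all rearrangements $v$ of
a given word, is a submodule of $M$.
\item[(W2)] The simple $\HH(1)$-modules are $\LL(i)=\C1_i\oplus\C c_11_i$, where
$i$ is a letter and $x_11_i=\kp_i1_i$. Only $\LL(0)$ has type \texttt{Q}. Hence
the simple $\HH(1,\ldots,1)$-module of weight $w$ has dimension
$2^{d-\lfloor\gamma_0(w)/2\rfloor}$, where $\gamma_0(w)$ is the number of zeros in
$w$ \cite[Lemma 16.1.1]{kl}.
\item[(W3)] (Shuffle Lemma, \cite[\S16.1]{kl}.) We have
$\dim(\ind_\nu^\eta X)_w=\sum_{\rho\in D_\nu\cap S_\eta}\dim X_{\rho^{-1}w}$.
\end{enumerate}

\subsection{Minimal Polynomials}\label{SS:minpoly}
Let $M\neq0$ be an $\HH(d)$-module, $d\geq1$. Write $f_M(z)$ and $g_M(z)$ for the
minimal polynomials of $x_1$ and $x_d$ on $M$. Let $\ep_i^*(M)$, respectively
$\ep_i(M)$, be the largest $k$ such that some weight of $M$ begins, respectively
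ends, with the word $i^k=i\cdots i$. The polynomial $f_{\LL(i)}=g_{\LL(i)}$ equals
$z^2-q(i)$ if $i>0$ and $z$ if $i=0$. In both cases $\kp_i$ is a simple root.

There is an automorphism of $\HH(d)$ with $s_k\mapsto-s_{d-k}$,
$x_k\mapsto x_{d+1-k}$ and $c_k\mapsto c_{d+1-k}$. Twisting by it reverses weights
and the order of the factors in $M\circ N$, and it interchanges $f$ and $g$. It is
therefore enough to prove the next two lemmas for $g$.

\begin{lem}\label{L:mackey}
The polynomial $f_{M\circ N}$ divides $f_Mf_N$, and $g_{M\circ N}$ divides
$g_Mg_N$.
\end{lem}

\begin{proof}
Let $M$ and $N$ be modules for $\HH(m)$ and $\HH(d-m)$. Put
$X=1\otimes(M\boxtimes N)$, $Z=\C S_{d-1}X$ and $t=s_{d-1}\cdots s_m$, so that
$M\circ N=Z+\C S_{d-1}tX$. As $x_d$ commutes with $S_{d-1}$, it preserves $Z$, and
$g_N(x_d)Z=0$. By \eqref{E:sx},
\[
x_dt=tx_m+\sum_{k=m}^{d-1}s_{d-1}\cdots s_{k+1}(1-c_kc_{k+1})s_{k-1}\cdots s_m.
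\]
The $k$th summand maps $X$ into $s_{k-1}\cdots s_mX\subseteq Z$. Hence $g_M(x_d)$
maps $M\circ N$ into $Z$.
\end{proof}

\begin{lem}\label{L:jordan}
If $L$ is simple, then $\kp_i$ has multiplicity at most $\ep_i^*(L)$ as a root of
$f_L$, and at most $\ep_i(L)$ as a root of $g_L$.
\end{lem}

\begin{proof}
Let $k=\ep_i(L)$. The sum of the $L_w$ with $w$ ending in $i^k$ is a nonzero module
for $\HH(d-k,1,\ldots,1)$. It has a simple submodule
$N\circledast\LL(i)\circledast\cdots\circledast\LL(i)$, where $N$ is omitted if
$k=d$. No weight of $N$ ends in $i$, so $g_N(\kp_i)\neq0$. By Frobenius
reciprocity $L$ is a quotient of $N\circ\LL(i)\circ\cdots\circ\LL(i)$, with $k$
factors $\LL(i)$. Now apply Lemma~\ref{L:mackey}.
\end{proof}

\subsection{Intertwiners}\label{SS:intertwiners}
Put
\[
R(x,z)=1-\frac1{(x-z)^2}-\frac1{(x+z)^2}
=\frac{(z^2-x^2)^2-2(z^2+x^2)}{(z^2-x^2)^2}.
\]
Since $q(a-1)$ and $q(a+1)$ have sum $2q(a)+2$ and product $q(a)^2-2q(a)$, we may
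define, for a word $w$,
\begin{equation}\label{E:P}
P_w(z)=\prod_{k=1}^dR(\kp_{w_k},z)
=\prod_{k=1}^d\frac{(z^2-q(w_k-1))(z^2-q(w_k+1))}{(z^2-q(w_k))^2}.
\end{equation}
The following proposition is the key step.

\begin{prp}\label{P:poles}
If $w$ is a weight of an $\HH(d)$-module $M$, then $f_Mg_MP_w$ is a polynomial.
\end{prp}

\begin{proof}
Fix a homogeneous vector $0\neq u\in M$ with $x_k^2u=q(w_k)u$ for all $k$. Let $j$
be a letter that occurs in no weight of $M$. Put $Y=M\circ\LL(j)$,
$v=1\otimes u\otimes1_j\in Y$ and $\pi=s_1\cdots s_d$. We claim that
\begin{equation}\label{E:claim}
g_M(x_{d+1})\,\pi^{-1}f_M(x_1)\,\pi\,v=f_M(\kp_j)g_M(\kp_j)P_w(\kp_j)\,v.
\end{equation}
This suffices. Indeed, extend $u$ to a homogeneous basis of $M$. In the resulting
basis of $Y$, a fixed element of $\HH(d+1)$ acts by a matrix whose entries are
polynomials in $\kp_j$, with coefficients independent of $j$. So by
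\eqref{E:claim} the rational function $f_Mg_MP_w$ agrees with a polynomial at
infinitely many points.

By (W3), $Y=Y_1\oplus\cdots\oplus Y_{d+1}$, where $Y_k$ is the sum of the weight
spaces with the letter $j$ in position $k$. Since $s_k$ commutes with $x_m$ for
$m\neq k,k+1$, it preserves each such $Y_m$, as well as $Y_k\oplus Y_{k+1}$. On
the last space $x_k^2-x_{k+1}^2$ is invertible, so there we may define
\[
B_k=(x_k-x_{k+1})^{-1}-c_kc_{k+1}(x_k+x_{k+1})^{-1},\qquad \tau_k=s_k+B_k.
\]
The operator $\tau_k$ is Nazarov's intertwiner \cite{n}. The element $c_kc_{k+1}$
has square $-1$ and anticommutes with $x_k$ and $x_{k+1}$. Hence
\[
B_kx_k-x_{k+1}B_k=1-c_kc_{k+1},\quad B_kx_{k+1}-x_kB_k=-1-c_kc_{k+1},\quad
B_k^2=1-R(x_k,x_{k+1}).
\]
With \eqref{E:sx} and \eqref{E:sx2} this gives $\tau_kx_m=x_{s_k(m)}\tau_k$ for
all $m$. Thus $\tau_k$ interchanges $Y_k$ and $Y_{k+1}$, whereas $B_k$ preserves
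both. The block diagonal part of the equation $(\tau_k-B_k)^2=1$ now reads
\begin{equation}\label{E:square}
\tau_k^2=R(x_k,x_{k+1}).
\end{equation}

Since $v\in Y_{d+1}$, descending induction on $k$ shows that
\[
s_k\cdots s_dv\in\tau_k\cdots\tau_dv+\sum_{m>k}Y_m.
\]
By Lemma~\ref{L:mackey}, $f_M(x_1)(x_1^2-q(j))$ annihilates $Y$, so $f_M(x_1)$
annihilates $Y_m$ for $m>1$. The vector $v'=\tau_1\cdots\tau_dv\in Y_1$ satisfies
$x_1v'=\kp_jv'$. Therefore $f_M(x_1)\pi v=f_M(\kp_j)v'$. The same argument, run
from position $1$ to position $d+1$, gives
$g_M(x_{d+1})\pi^{-1}v'=g_M(\kp_j)\tau_d\cdots\tau_1v'$. Finally, by
\eqref{E:square},
\[
\tau_d\cdots\tau_1\tau_1\cdots\tau_dv=\prod_{k=1}^dR(x_k,x_{d+1})\,v=P_w(\kp_j)v.
\]
This proves \eqref{E:claim}.
\end{proof}

\subsection{Two Inequalities}\label{SS:inequalities}
Let $h_i(w)$ be the order of the pole of $P_w$ at $\kp_i$, a zero being counted
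negatively. It is the sum of the $h_i(w_k)$, and \eqref{E:P} shows that $h_i(i)=2$
for every letter $i$, including $i=0$.

\begin{cor}\label{C:jump}
If $w$ is a weight of $M$, then $\ep_i^*(M)+\ep_i(M)\geq h_i(w)$ for all $i$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{P:poles} and Lemma~\ref{L:jordan} to a composition factor
of $M$ that has the weight $w$.
\end{proof}

The second inequality is a form of Kato's theorem, cf.\ \cite[\S16.3]{kl}. Write
$\nu!=\prod_k\nu_k!$.

\begin{cor}\label{C:kato}
If $w=i_1^{\nu_1}\cdots i_r^{\nu_r}$ is a weight of an $\HH(\nu)$-module $U$, then
$\dim U_w\geq\nu!\,2^{d-\lfloor\gamma_0(w)/2\rfloor}$.
\end{cor}

\begin{proof}
By (W1) we may assume $U=U_w$. We induct on $d-r$, the case $r=d$ being (W2).
Suppose that $k=\nu_p>1$, and put $i=i_p$ and $m=\nu_1+\cdots+\nu_p$. Let $L$ be a
composition factor of the restriction of $U$ to the $p$th tensor factor $\HH(k)$.
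By Proposition~\ref{P:poles}, $f_Lg_L$ vanishes to order at least $2k$ at $\kp_i$.
By Lemma~\ref{L:jordan}, $f_L$ contributes at most $k$, so $g_L$ contributes at
least $k$. Hence the nilpotent operator $y=g_{\LL(i)}(x_m)$ on $U$ has
$y^{k-1}\neq0$.

Let $\nu'$ be obtained from $\nu$ by replacing $\nu_p$ with $k-1,1$. Then $y$
commutes up to sign with each generator of $\HH(\nu')$. So the $k$ spaces
$y^tU/y^{t+1}U$, $0\leq t<k$, are nonzero $\HH(\nu')$-modules, and the induction
hypothesis applies to each of them.
\end{proof}

\section{Standard Modules}\label{S:Standard}

\subsection{Segment Representations}\label{SS:segments}
In this paper a \emph{segment} is a word
\[
[a,b]=\bar a\ \overline{a+1}\ \cdots\ \bar b,\qquad a,b\in\Z,\quad |a|\leq b.
\]
For example, $[1,3]=123$ and $[-2,3]=100123$. The last letter of $[a,b]$ is $b$,
and all its other letters are smaller. Adjacent letters are distinct, apart from
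one pair $00$ when $a<0$.

Let $e_i$ be the order of vanishing of $z^2-q(i)$ at $\kp_i$, so that $e_0=2$ and
$e_i=1$ for $i>0$. For a segment, the product \eqref{E:P} telescopes:
\[
P_{[a,b]}(z)=\frac{(z^2-q(a-1))(z^2-q(b+1))}{(z^2-q(a))(z^2-q(b))}.
\]
Consequently
\begin{equation}\label{E:h}
h_i([a,b])=e_i\big(\delta_{i,\bar a}-\delta_{i,\overline{a-1}}\big)
\quad\text{if }i<b,\qquad\quad h_b([a,b])=1\quad\text{if }|a|<b.
\end{equation}

\begin{prp}\label{P:segment}
Let $[a,b]$ be a segment of length $d$. Up to isomorphism there is exactly one
simple $\HH(d)$-module $\Phi_{[a,b]}$ whose only weight is $[a,b]$. It has
dimension $2^d$, and it has type \texttt{Q} if $a=0$.
\end{prp}

\begin{proof}
\emph{Existence.} Let $C$ be the Clifford superalgebra on $c_1,\ldots,c_d$ and one
more odd generator $c_0$, with $c_0^2=-a$. If $a=0$, set $c_0=0$ instead. Put
$\psi_k=c_0+\cdots+c_k$ and $\omega_k=\psi_{k-1}\psi_k$, so that
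$\psi_k^2=-(a+k)$. Let $\iota_k$ be the automorphism of $C$ which negates $c_k$
and fixes the other generators. Then
$\iota_k(\psi_k)\psi_{k-1}=\psi_{k-1}\psi_k$, and $\omega_k$ commutes with $c_m$
for $m>k$. Hence
\begin{equation}\label{E:omega}
\iota_k(\psi_m)\,\omega_k=\omega_k\psi_m\qquad(m\geq k).
\end{equation}
Let $c_1,\ldots,c_d$ act on $C$ by left multiplication, let $S_d$ act by the
automorphisms which permute them and fix $c_0$, and set
$x_k.y=-\iota_k(y)\,\omega_k$. The relations \eqref{E:easy} are clear, since $s_k$
fixes $\psi_m$ for $m\neq k$. For $k<m$ we have $\iota_m(\omega_k)=\omega_k$, and
$\iota_k(\omega_m)\omega_k=\omega_k\omega_m$ by \eqref{E:omega}; so $x_k$ and $x_m$
commute. Next,
\[
(x_{k+1}s_k-s_kx_k).y=s_k\iota_k(y)\big(s_k(\omega_k)-\omega_{k+1}\big)
=s_k\iota_k(y)(1-c_kc_{k+1})=(1-c_kc_{k+1})y,
\]
where the last equality is checked on the generators of $C$. Thus $C$ is an
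$\HH(d)$-module. By \eqref{E:omega},
$x_k^2.y=y\,\psi_{k-1}^2\psi_k^2=q(a+k-1)y$, so any composition factor of $C$ has
$[a,b]$ as its only weight. If $a=0$, then $C$ has dimension $2^d$ and is simple by
(W2). In that case it has type \texttt{Q}, because \eqref{E:omega} shows that
$y\mapsto(-1)^{|y|}y\psi_d$ is an odd automorphism, where $|y|$ is the parity.

\emph{Uniqueness and dimension.} We induct on $d$, the case $d=1$ being (W2). Let
$L$ be simple with $[a,b]$ as its only weight. By Frobenius reciprocity, $L$ is a
quotient of $Y=\ind X$, where $X=\LL(\bar a)\circledast\Phi_{[a+1,b]}$. If
$a\neq-1$, just one shuffle produces the word $[a,b]$, and $\dim X\leq2^d$. If
$a=-1$, two shuffles do, but both factors have type \texttt{Q} and
$\dim X=2^{d-1}$. In both cases $\dim Y_{[a,b]}\leq2^d$. On the other hand
$\dim L\geq2^d$, by Corollary~\ref{C:kato} applied to the constant runs of
$[a,b]$. So $\dim L=2^d$, and $L$ is the only composition factor of $Y$ with the
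weight $[a,b]$.
\end{proof}

The module called $\Phi_{[a,b]}$ in \cite{hks} is simple and has this single
weight, so the notations agree. Segments can be recognized as follows.

\begin{lem}\label{L:recognize}
Let $M\neq0$ be an $\HH(d)$-module. Suppose that every weight of $M$ ends in $b$
and has all its other letters smaller than $b$. Then $M$ has just one weight, and
this weight is a segment.
\end{lem}

\begin{proof}
We induct on $d$, and may assume $d>1$. Put $a=b-d+1$. By the induction hypothesis
for the modules $M[i,\emptyset]$, we have $|a+1|\leq b$, and every weight of $M$
has the form $w=i\,[a+1,b]$ with $i<b$. For such a weight,
\[
\ep_i(M)=0,\qquad\ep_i^*(M)\leq1+e_i\delta_{i,\overline{a+1}},\qquad
h_i(w)=2+e_i\delta_{i,\overline{a+1}}-e_i\delta_{i,\bar a}.
\]
Corollary~\ref{C:jump} forces $i=\bar a$. Then $\bar a<b$, so $|a|\leq b$ and
$w=[a,b]$.
\end{proof}

\subsection{Induced Modules}\label{SS:induced}
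For a list $\bl=(l_1,\ldots,l_n)$ of segments, of lengths $d_1,\ldots,d_n$ and
total length $d$, put
\[
\Phi(\bl)=\Phi_{l_1}\circledast\cdots\circledast\Phi_{l_n},\qquad
\M(\bl)=\ind_{(d_1,\ldots,d_n)}^{(d)}\Phi(\bl).
\]
By (W3), the weights of $\M(\bl)$ are the words obtained by shuffling
$l_1,\ldots,l_n$. We call them the \emph{shuffles of $\bl$}.

Say that $\bl$ is \emph{basic} if it consists of $n$ copies of one segment
$[a,b]$, or if it is the pair $([-1,b],[0,b])$ for some $b\geq1$. The \emph{sorted
word} of $\bl$ is $\bar a^{\,n}\,\overline{a+1}^{\,n}\cdots b^n$ in the first case
and $0^31^2\cdots b^2$ in the second.

\begin{lem}\label{L:sorted}
Let $\bl$ be basic, and let $N\neq0$ be a module all of whose weights are shuffles
of $\bl$. Then the sorted word of $\bl$ is a weight of $N$.
\end{lem}

\begin{proof}
We induct on $d$, using \eqref{E:h} and Corollary~\ref{C:jump} in each case. First
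let $\bl$ consist of $n$ copies of $[a,b]$. If $a=b$ there is nothing to prove.

If $0\leq a<b$, then $h_b=n$ and $\ep_b^*(N)=0$. So $N[\emptyset,b^n]\neq0$. The
weights of this module are shuffles of $n$ copies of $[a,b-1]$, and induction
applies.

If $a<0$, put $i=\bar a$. Then $h_i=ne_i$ and $\ep_i(N)=0$, so
$N[i^{ne_i},\emptyset]\neq0$. Since $[a,b]$ begins with exactly $e_i$ letters $i$,
the weights of this module are shuffles of $n$ copies of $[a+e_i,b]$. Again
induction applies.

Now let $\bl=([-1,b],[0,b])$. If $b\geq2$, then $h_b=2$ and $\ep_b^*(N)=0$, so we
may pass to $N[\emptyset,b^2]$ and lower $b$ by one. If $b=1$, then $h_0=2$ and
$\ep_0(N)=0$, so $N'=N[00,\emptyset]$ is nonzero. Its weights are among $011$ and
$101$, and for these words $h_1=3$. Thus $\ep_1^*(N')+\ep_1(N')\geq3$, and $011$
must occur.
\end{proof}

\begin{prp}\label{P:simple}
Let $\bl$ be a concatenation of basic lists $\bl^1,\ldots,\bl^m$, of total lengths
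$\eta_1,\ldots,\eta_m$. Then the $\HH(\eta)$-module
$X=\ind_{(d_1,\ldots,d_n)}^{\eta}\Phi(\bl)$ is simple.
\end{prp}

\begin{proof}
Let $w$ be the concatenation of the sorted words of $\bl^1,\ldots,\bl^m$, and let
$\nu$ list the lengths of the maximal constant runs in each of these words in
turn. A composition factor of $X$ has the form
$N_1\circledast\cdots\circledast N_m$, where the weights of $N_k$ are shuffles of
$\bl^k$. By Lemma~\ref{L:sorted} it has the weight $w$. By Corollary~\ref{C:kato}
it therefore contributes at least $\nu!\,2^{d-\lfloor\gamma_0(w)/2\rfloor}$ to
$\dim X_w$.

Suppose that $r$ of the segments $[a,b]$ in $\bl$ have $a<0$ and that $t$ have
$a=0$, so $\gamma_0(w)=2r+t$. In a shuffle in $S_\eta$ which produces $w$, each
letter of each segment must go to a prescribed run: if a sorted word has two runs
of that letter, its position relative to the zeros decides between them. Within a
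run the order is free, except that two zeros from one segment keep their order. So
there are $\nu!/2^r$ such shuffles. By (W3), Proposition~\ref{P:segment} and
Section~\ref{S:Super},
\[
\dim X_w=2^{-r}\nu!\,\dim\Phi(\bl)\leq\nu!\,2^{d-r-\lfloor t/2\rfloor}
=\nu!\,2^{d-\lfloor\gamma_0(w)/2\rfloor}.
\]
Hence $X$ has only one composition factor.
\end{proof}

\subsection{Unique Simple Quotients}\label{SS:heads}
Call a list of segments $l_k=[a_k,b_k]$ \emph{standard} if $b_1\geq\cdots\geq b_n$,
and $a_k\geq a_{k+1}$ whenever $b_k=b_{k+1}$. The rule $l_k=[\mu_k,\ld_k-1]$
identifies $\B_d$ with the set of standard lists of total length $d$, and
$\M(\ld,\mu)$ with $\M(\bl)$.

Words of equal length are ordered lexicographically from the right: $v<w$ if $v$
has the smaller letter at the last position where they differ.

\begin{thm}\label{T:head}
If $\bl$ is standard, then $\M(\bl)$ has a unique simple quotient $\LL(\bl)$. The
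lowest weight of $\LL(\bl)$ is the concatenation $w=l_1\cdots l_n$.
\end{thm}

\begin{proof}
We claim that a shuffle which produces a word $v\leq w$ can only permute equal
segments, as whole blocks; in particular $v=w$. Let $l_n=[a,b]$. Every segment in
$\bl$ ends in a letter $\geq b$. So $v$ ends in $b$, and this letter comes from
some $l_k=[a',b]$, where $a'\geq a$. Continue reading leftwards through the last
$d_n$ positions. As long as $v$ has agreed with $w$, its next letter is at most
that of $w$, hence smaller than $b$. That letter cannot be the last letter of
another segment. So it comes from $l_k$, and it again agrees with $w$. Thus $l_k$
fills the last $d_n$ positions and equals $l_n$. The claim follows by induction
on $n$.

Group the equal segments of $\bl$ into basic lists, and let $X\subseteq\M(\bl)$ be
the simple $\HH(\eta)$-module of Proposition~\ref{P:simple}. By the claim and
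(W3), $w$ is the lowest weight of $\M(\bl)$, and $\M(\bl)_w\subseteq X$. Since $X$
generates $\M(\bl)$, a proper submodule meets $X$ trivially, and so does not have
the weight $w$. The sum of all proper submodules then does not have the weight $w$
either. Hence it is proper, and $w$ survives in the quotient.
\end{proof}

\section{The Classification of Simple Modules}\label{S:Class}

\subsection{Lowest Weights}\label{SS:lowest}
Define the \emph{canonical factorization} $w=l_1\cdots l_n$ of a word as follows.
The word $l_1$ is the shortest initial part of $w$ which contains the largest
letter of $w$, and $l_2\cdots l_n$ is the canonical factorization of the rest.
Each $l_k$ ends in a letter $b_k$ which exceeds its other letters, and
$b_1\geq\cdots\geq b_n$. A standard list is recovered from its concatenation in
this way.

Note that if $uvu'$ is the lowest weight of $M$, then $v$ is the lowest weight of
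$M[u,u']$.

\begin{lem}\label{L:factor}
Let $w=l_1\cdots l_n$ be the canonical factorization of the lowest weight of a
module $M$. Then each $l_k$ is a segment. If $M$ is simple, it is a quotient of
$\M(l_1,\ldots,l_n)$.
\end{lem}

\begin{proof}
Write $w=ul_ku'$, and let $N$ be the submodule of $M[u,u']$ given by (W1) for the
rearrangements of $l_k$. Its lowest weight is $l_k$, so all its weights end in
$b_k$. By Lemma~\ref{L:recognize}, $l_k$ is a segment and $N=M_w$. As this holds
for every $k$, the space $M_w$ is a module for $\HH(d_1,\ldots,d_n)$. By
Proposition~\ref{P:segment}, any simple submodule of it is isomorphic to
$\Phi(l_1,\ldots,l_n)$. Frobenius reciprocity gives the last assertion.
\end{proof}

\begin{prp}\label{P:standard}
The canonical factorization of the lowest weight of any nonzero module is a
standard list.
\end{prp}

\begin{proof}
We induct on the length of the weight. If the list is not standard, then it has
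consecutive terms $[a',b]$ and $[a,b]$ with $a'<a$. The weight then contains the
factor
\[
w=[a-1,b]\,[a,b],\qquad -b<a\leq b.
\]
This factor is the lowest weight of some $M[u,u']$, and hence of a simple module
$L$. By (W1), all weights of $L$ are rearrangements of $w$, so they all end in
$b$. Since $\overline{a-1}<b$, any weight of $L$ which ends in $[a-1,b]$ is lower
than $w$. We reach a contradiction by finding one.

If $a=0$, then $L$ is a quotient of $\M([-1,b],[0,b])$ by Lemma~\ref{L:factor}.
That module is simple by Proposition~\ref{P:simple}. So $L$ has the weight
$[0,b]\,[-1,b]$.

Let $a\neq0$, and put $i=\bar a$. If $a=b$, then $h_i(w)=3$ by \eqref{E:h}, while
$\ep_i(L)\leq2$. If $a<b$, then $h_i(w)=e_i$ because $\overline{a-2}\neq\bar a$,
while $\ep_i(L)=0$. In both cases Corollary~\ref{C:jump} shows that
$L[i,\emptyset]\neq0$. Let $v$ be its lowest weight; it ends in $b$.

If $a=b$, then $v=[b-1,b]$, and $iv$ is the required weight. If $a<b$, then $v$
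contains the letter $b$ twice and has length $2(b-a+1)$. By the induction
hypothesis,
\[
v=[a+t,b]\,[a-t,b]\qquad\text{for some }t\geq0.
\]
Now $iv$ is a rearrangement of $w$, so $t=0$ would give $\bar a=\overline{a-1}$,
that is, $a=0$. Hence $t\geq1$, and $iv$ ends in $[a-1,b]$.
\end{proof}

\subsection{The Simple Modules}

\begin{thm}\label{T:main}
The modules $\LL(\ld,\mu)$, $(\ld,\mu)\in\B_d$, represent each isomorphism class
of simple integral $\HH(d)$-modules exactly once.
\end{thm}

\begin{proof}
By Lemma~\ref{L:factor} and Proposition~\ref{P:standard}, every simple module is a
quotient of $\M(\bl)$ for a standard list $\bl$. By Theorem~\ref{T:head} it is
then isomorphic to $\LL(\bl)$. The list $\bl$ is determined by $\LL(\bl)$, being
the canonical factorization of its lowest weight.
\end{proof}

Theorems~\ref{T:head} and~\ref{T:main} together give the theorem stated in the
introduction.

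\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
Notation & Defined in\\ \hline
$q(a)$, $\B_d$, $\M(\ld,\mu)$, $\LL(\ld,\mu)$ & Section~\ref{S:Intro}\\
$\boxtimes$, $\circledast$ & Section~\ref{S:Super}\\
$\HH(d)$, $\HH(\nu)$, $D_\nu$, $M\circ N$ & \S\ref{SS:algebra}\\
$\bar a$, $\kp_i$, $M_w$, $M[u,u']$, $\LL(i)$, $\gamma_0$ & \S\ref{SS:weights}\\
$f_M$, $g_M$, $\ep_i^*$, $\ep_i$ & \S\ref{SS:minpoly}\\
$P_w$, $h_i$ & \S\ref{SS:intertwiners}, \S\ref{SS:inequalities}\\
$[a,b]$, $e_i$, $\Phi_{[a,b]}$ & \S\ref{SS:segments}\\
$\Phi(\bl)$, $\M(\bl)$, $\LL(\bl)$ & \S\ref{SS:induced}, \S\ref{SS:heads}
\end{tabular}
\end{center}

\end{document}
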